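\documentclass[10pt]{amsart}

\title[On rational cubic fourfolds and K3 surfaces]{On rational cubic fourfolds and K3 surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\hg}{\widehat{\gamma}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[thm]{Proposition}
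\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem*}{Remark}
\newtheorem*{warn*}{Warning}

\begin{document}

\begin{abstract}
Gu\'er\'e proved that the primitive cohomology of a rational smooth complex cubic fourfold is, as a rational Hodge structure, a Tate twist of the second cohomology of a projective K3 surface. We give a short proof. It replaces Iritani's blow-up theorem by one application of virtual localization and one associativity relation, and it uses nothing about the cubic except its Hodge numbers.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY} proved that the very general cubic fourfold is irrational, by following the eigenspaces of a quantum multiplication operator along a weak factorization. Gu\'er\'e \cite{JG} refined their method and obtained the theorem below. Both arguments rest on Iritani's decomposition of the quantum $D$-module of a blow-up \cite{Iritani}, evaluated over a non-archimedean field.

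More recently, OpenAI introduced an algebra of Gromov--Witten operators on the transcendental cohomology of a fourfold, and gave a blow-up formula for it \cite[Theorem 3.3]{OpenAI}. The original proof of this formula uses the degeneration formula and what \cite{JG2} describes as a recursion on five indices. A second proof, in \cite{JG2}, uses Iritani's theorem and an analysis of its initial conditions. That paper also mentions virtual localization as a possible route, and suspects it to be about as complicated as the first.

The purpose of this paper is to give a short and self-contained proof of Gu\'er\'e's theorem.

\begin{thm*}[see Theorem \ref{main}]
Let $X$ be a smooth complex cubic fourfold which is rational. Then, for some projective K3 surface $\Sigma$, the rational Hodge structures $H^4(X,\QQ)_{\mathrm{primitive}}$ and $H^2(\Sigma,\QQ)(-1)$ are isomorphic.
\end{thm*}

We work with the algebra of \cite{OpenAI}. What is new is the proof of its blow-up formula, which comes down to three observations. Here $E$ is the exceptional divisor and $\beta$ is a curve class on the blow-up.
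\begin{itemize}
\item It is enough to blow up surfaces (Proposition \ref{weak}).
\item If $E\cdot\beta\leq 0$, an equivariant integral on the deformation to the normal cone vanishes for degree reasons. This gives the comparison we need, and none of the correction terms has to be computed (Proposition \ref{loc}).
\item If $E\cdot\beta>0$, one associativity relation lowers $E\cdot\beta$ by one (Proposition \ref{ass}).
\end{itemize}
The formula implies that the transcendental cohomology of a rational cubic is that of a surface of geometric genus one. The K3 surface is then provided by the period map. In particular, we need no Novikov rings, non-archimedean fields, relative invariants or mirror theorem.

\begin{rem*}
We assume no result from \cite{JG,JG2,Iritani,KKPY,OpenAI}. Our inputs are the basic properties of genus-zero invariants, Grothendieck--Riemann--Roch on the universal curve, virtual localization, weak factorization, and classical facts on surfaces and lattices.

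Several ideas are borrowed. The statement of Theorem \ref{Bl} and the way Corollary \ref{rat} follows from it come from \cite{OpenAI}. The description of the algebra without descendants is in \cite{JG2}. Localization on the deformation to the normal cone is used in \cite{Iritani}, and by Chen--Du and Lee--Yun (see \cite{LY}), who combine it with dimension counts when the center has positive normal bundle. Associativity was applied to blow-ups of points by G\"ottsche--Pandharipande \cite{GoP} and Gathmann \cite{Gathmann}. Proposition \ref{K3} is the rational version of a theorem of Morrison \cite{Morrison}.
\end{rem*}

\begin{warn*}
The proof in \cite{JG} finds $\Sigma$ as the minimal model of a blow-up center. This is not part of the theorem, and we do not claim it for our surface $\Sigma$.
\end{warn*}

\section{Quantum cohomology}
Varieties are smooth, connected and projective over $\CC$. Cohomology has rational coefficients, curve classes lie in $H_2(-,\ZZ)$ modulo torsion, and subalgebras contain the identity. In this section, $Y$ is either a surface or a rational fourfold.

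\subsection{Hodge structures}
Let $H(Y)$ be the even cohomology of $Y$, with the pairing $(\gamma,\delta)=\int_Y\gamma\delta$. We write $|\gamma|=k$ for the complex degree of $\gamma\in H^{2k}(Y)$. A \textit{Hodge class} is a sum of rational classes of types $(k,k)$. The Hodge--Riemann relations give an orthogonal decomposition
\begin{equation}\label{dec}
H(Y)=H(Y)^\Hdg\oplus T(Y),
\end{equation}
which defines the \textit{transcendental part} $T(Y)$. It is a Hodge substructure of the middle cohomology; for a rational fourfold, this is because $h^{2,0}=0$.

\begin{dfn}[$B$-forms]
Let $B\subset\End_\QQ(T(Y))$ be a subalgebra. A \textit{$B$-form} is a multilinear form on $H(Y)^n$, given by integration against a Hodge class on $Y^n$, with the following property. If we put $x$ and $y$ in any two slots and fix Hodge classes in the others, then there is $A\in B$ such that the value is $(Ax,y)$ for all $x,y\in T(Y)$.

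A \textit{gluing} of two multilinear forms $\Phi$ and $\Psi$, along one slot of each, is the form
$$\sum_k\Phi(\dotsc,\phi_k)\,\Psi(\phi^k,\dotsc),$$
where $(\phi_k)$ and $(\phi^k)$ are dual bases of $H(Y)$.
\end{dfn}

\begin{lem}\label{glue}
For any Hodge class $\xi$, the form $\int_Y\xi\gamma_1\dotsm\gamma_n$ is a $B$-form. Linear combinations and gluings of $B$-forms are $B$-forms. In particular, a $B$-form remains one if an argument is set equal to, or multiplied by, a Hodge class.
\end{lem}

\begin{proof}
The first claim holds because $xy=(x,y)[\pt]$ for $x,y\in T(Y)$, and linear combinations are clear. A gluing of two $B$-forms $\Phi$ and $\Psi$ is again given by a Hodge class. If $x$ and $y$ are arguments of the same form, say $\Phi$, then the effect of $\Psi$ is to insert the Hodge class $\sum_k\Psi(\phi^k,\dotsc)\phi_k$ into $\Phi$.

If $x$ is an argument of $\Phi$ and $y$ is one of $\Psi$, take a basis adapted to \eqref{dec}. A form given by a Hodge class vanishes when one argument is in $T(Y)$ and all the others are Hodge classes. Hence only the $\phi_k\in T(Y)$ contribute, and the value is
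$$\sum_k(Ax,\phi_k)(A'\phi^k,y)=(A'Ax,y)$$
for some $A,A'\in B$.
\end{proof}

\subsection{The algebra of operators}
Let $\cM_{0,n}(Y,\beta)$ be the stack of genus-zero stable maps. For $\gamma_i\in H(Y)$, the \textit{correlator}
$$\langle\gamma_1,\dotsc,\gamma_n\rangle^Y_\beta:=\int_{[\cM_{0,n}(Y,\beta)]^\vir}\prod_i\ev_i^*\gamma_i$$
is a symmetric form given by an algebraic class on $Y^n$. On homogeneous classes, it vanishes unless
\begin{equation}\label{dim}
\sum_i(|\gamma_i|-1)=\dim Y-3+c_1(Y)\cdot\beta.
\end{equation}
For $\beta=0$, the only non-zero correlator is $\int_Y\gamma_1\gamma_2\gamma_3$. We freely use the splitting axiom, the string and divisor equations, and the associativity and topological recursion relations, see \cite{Behrend,Manin}.

\begin{dfn}[Operators]
Given a curve class $\beta$ and Hodge classes $\alpha_1,\dotsc,\alpha_k$, with $k\geq0$, define a self-adjoint endomorphism of $T(Y)$ by
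$$\big(A^Y_\beta(\alpha_1,\dotsc,\alpha_k)x,y\big)=\langle x,y,\alpha_1,\dotsc,\alpha_k\rangle^Y_\beta.$$
We call it an \textit{operator of class $\beta$}. Let $G(Y)\subset\End_\QQ(T(Y))$ be the subalgebra generated by the operators of all classes.
\end{dfn}

\begin{exa}[Surfaces]\label{surf}
Operators of class $0$ are always scalars. If $Y$ is a surface and $\beta\neq0$ is effective, then $x\cdot\beta=0$ for $x\in T(Y)$, so the operators of class $\beta$ vanish by the divisor equation. Thus $G(Y)=\QQ\cdot\id$.
\end{exa}

\subsection{Tautological forms}
Let $\rho\colon\cM_{0,n+1}(Y,\beta)\to\cM_{0,n}(Y,\beta)$ be the universal curve, $f=\ev_{n+1}$ the universal map, and $\psi_i$ the cotangent classes. A \textit{tautological form of class $\beta$} is a form
$$(\gamma_1,\dotsc,\gamma_n)\mapsto\int_{[\cM_{0,n}(Y,\beta)]^\vir}\Theta\cdot\prod_i\ev_i^*\gamma_i,$$
where $\Theta$ is a polynomial in the $\psi_i$ and in classes $\ch_k(R\rho_*f^*V)$, for vector bundles $V$ on $Y$. The usual reduction of such integrals to correlators gives the following.

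\begin{lem}\label{taut}
Assume that the correlators of class $\beta'$ are $B$-forms whenever $\beta-\beta'$ is effective or zero. Then the tautological forms of class $\beta$ are $B$-forms.
\end{lem}

\begin{proof}
We take $\Theta$ to be a monomial, and treat all $n$ and all such $\beta$ together. On a boundary divisor, each $\psi_i$ comes from one of the two factors, and $R\rho_*f^*V$ is the sum of the corresponding classes on the factors, minus the fiber of $V$ at the node. By the splitting axiom, integrating $\Theta$ over a virtual boundary divisor therefore gives a combination of gluings of tautological forms, with a Hodge class at the node.

Suppose first that $\Theta$ has no factor $\ch_k$, and use induction on its degree. If $n\geq3$, topological recursion replaces one factor $\psi_i$ by a sum of boundary divisors, and Lemma \ref{glue} applies. If $n\leq2$, then $\beta\neq0$. The divisor equation for an ample class then expresses our form through the same monomial with one more marking, and monomials of lower degree.

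In general, use induction on the number of factors $\ch_k$. By Grothendieck--Riemann--Roch \cite[Appendix 1]{CG}, the cap product of $\ch_k(R\rho_*f^*V)$ with the virtual class is a rational linear combination of classes of three kinds:
\begin{itemize}
\item $\rho_*\big(\psi_{n+1}^a\,\ev_{n+1}^*\ch_b(V)\cap[\cM_{0,n+1}(Y,\beta)]^\vir\big)$,
\item $\psi_i^a\,\ev_i^*\ch_b(V)\cap[\cM_{0,n}(Y,\beta)]^\vir$,
\item virtual boundary divisors, capped with $\ch_b(V)$ and powers of the two cotangent classes at the node.
\end{itemize}
The classes $R\rho_*f^*V$ are compatible with pull-back by $\rho$, and $\rho^*\psi_i^a=\psi_i^a-\sigma_{i*}\psi_i^{a-1}$ for $a\geq1$, where $\sigma_i$ is the $i$-th section. So in each case, the resulting form is obtained by the operations of Lemma \ref{glue} from tautological forms with fewer factors $\ch_k$.
\end{proof}

\section{Birational transformations}
In this section, we determine how the algebra $G(Y)$ of a rational fourfold $Y$ changes under a blow-up.

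\subsection{Blow-up of a surface}
Let $\iota\colon Z\hookrightarrow Y$ be a surface and $\pr\colon\tY\to Y$ the blow-up along $Z$. Let $j\colon E\hookrightarrow\tY$ be the exceptional divisor, $\pi\colon E\to Z$ its ruling, and $\ell$ the class of a fiber. We have $E\cdot\ell=-1$ and $c_1(\tY)\cdot\ell=1$. Every $\gamma\in H(\tY)$ is uniquely of the form
$$\gamma=\pr^*\gamma'+j_*\pi^*\gamma'',\qquad\gamma'\in H(Y),\quad\gamma''\in H(Z).$$
Here $\gamma''=-\pi_*j^*\gamma$, and $(\gamma,\delta)=(\gamma',\delta')-(\gamma'',\delta'')$. This gives an orthogonal decomposition of Hodge structures
\begin{equation}\label{split}
T(\tY)=T(Y)\oplus T(Z)(-1).
\end{equation}
Note that $\iota^*T(Y)=0$, since $T(Y)$ is orthogonal to $[Z]$.

\begin{nt}
Let $p$ be the projector of $T(\tY)$ onto the second summand of \eqref{split}. Fix an ample divisor $\omega$ on $Y$. The \textit{degree} of a curve class, on any variety mapping to $Y$, is its intersection number with the pull-back of $\omega$. Let $G_d\subset G(\tY)$ be the subalgebra generated by the operators whose class has degree at most $d$.
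\end{nt}

The effective classes of degree zero on $\tY$ are the non-negative multiples of $\ell$.

\begin{lem}\label{vert}
The correlators of class $k\ell$ vanish for $k\geq2$, and
$$\langle\gamma_1,\dotsc,\gamma_n\rangle^{\tY}_\ell=(-1)^n\int_Z\gamma_1''\dotsm\gamma_n''.$$
Consequently, $G_0=\QQ\cdot\id+\QQ\cdot p$.
\end{lem}

\begin{proof}
For $k\geq1$, the evaluation map of $\cM_{0,n}(\tY,k\ell)$ factors through $E\times_Z\dotsb\times_ZE$, which has dimension $n+2$. The virtual dimension is $n+1+k$, whence the vanishing. For $k=1$, the moduli space is unobstructed, as a fiber has normal bundle $\cO^2\oplus\cO(-1)$, and it maps birationally onto the fiber product. So the correlator is $\int_Z\prod_i\pi_*j^*\gamma_i$. It follows that the operators of class $\ell$ are multiples of $p$, and that the one without insertions is $-p$.
\end{proof}

\subsection{Localization}
\begin{pro}\label{loc}
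Let $\beta$ be a curve class on $\tY$ of degree $d>0$, with $m:=E\cdot\beta\leq0$, and let $\gamma_3,\dotsc,\gamma_n$ be Hodge classes. Modulo the vector subspace $G_{d-1}$, we have
$$A^{\tY}_\beta(\gamma_3,\dotsc,\gamma_n)\equiv
\begin{cases}
A^Y_{\pr_*\beta}(\gamma_3',\dotsc,\gamma_n')\oplus0&\text{if }m=0,\\
0&\text{if }m<0.
\end{cases}$$
\end{pro}

\begin{proof}
Let $\gamma_1$ and $\gamma_2$ vary in $T(\tY)$. We may assume that the $\gamma_i$ are homogeneous and that
\begin{equation}\label{dim2}
\sum_{i=1}^n(|\gamma_i|-1)=1+c_1(\tY)\cdot\beta,
\end{equation}
since otherwise both sides vanish by \eqref{dim}.

\smallskip
\noindent\textit{Step 1: a vanishing integral.}
Let $W=\Bl_{Z\times0}(Y\times\PP^1)$, with exceptional divisor $q\colon P=\PP(N_{Z/Y}\oplus\cO)\to Z$. The fiber of $W$ over $0\in\PP^1$ is $\tY\cup_EP$. Let $\CC^*$ act on $\PP^1$ with tangent weight $\lambda$ at $0$. There are three fixed components in $W$:
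\begin{itemize}
\item the fiber $Y$ over $\infty$, with trivial normal bundle of weight $-\lambda$,
\item $\tY$, with normal bundle $\cO(-E)$ of weight $\lambda$,
\item the section $Z=\PP(\cO)$ of $P$, with normal bundle $N_{Z/Y}\oplus\cO$ of weights $-\lambda$ and $\lambda$.
\end{itemize}
For $\gamma\in H(\tY)$, let $\hg$ be the equivariant class on $W$ which is the sum of the pull-back of $\gamma'$ and the push-forward of $q^*\gamma''$. Then
$$\hg_{|Y}=\gamma',\qquad\hg_{|\tY}=\gamma,\qquad\hg_{|Z}=\iota^*\gamma'+\lambda\gamma''.$$
In particular $H_2(\tY)\to H_2(W)$ is injective, and we view $\beta$ as a class on $W$. We have $c_1(W)\cdot\beta=c_1(\tY)\cdot\beta-m$. By \eqref{dim2}, the equivariant correlator $\langle\hg_1,\dotsc,\hg_n\rangle^W_\beta\in\QQ[\lambda]$ is homogeneous of degree $m-1<0$. Hence it is zero.

\smallskip
\noindent\textit{Step 2: the fixed loci.}
We expand this correlator by the virtual localization formula \cite{GP}, and set $\lambda=1$. The fixed loci for $W$ and their virtual classes are also written out in \cite[Section 2.1]{LY}.

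Since $\beta$ projects to zero in $\PP^1$, a fixed stable map lands in the fiber over $\infty$ or over $0$. Maps to the fiber over $\infty$ occur only if $m=P\cdot\beta$ is zero. They then form $\cM_{0,n}(Y,\pr_*\beta)$, with trivial normal line of weight $-\lambda$. Maps to $\tY$ form $\cM_{0,n}(\tY,\beta)$, and by \eqref{dim2} only the leading term $\lambda^{m-1}$ of the inverse Euler class contributes. Thus
\begin{equation}\label{sum}
0=\langle\gamma_1,\dotsc,\gamma_n\rangle^{\tY}_\beta-\delta_{m,0}\,\langle\gamma'_1,\dotsc,\gamma'_n\rangle^Y_{\pr_*\beta}+\sum_\Gamma\Cont_\Gamma,
\end{equation}
where the remaining loci are indexed by finitely many decorated trees $\Gamma$, as follows.

A vertex $v$ stands for a map of class $\beta_v$ to $F_v\in\{\tY,Z\}$, and at least one vertex has $F_v=Z$. An edge $\epsilon$ stands for a $k_\epsilon$-fold cover of a line in a fiber of $P$ joining $E$ to $Z$, totally ramified at its two ends. Such lines are parametrized by $E$. Put $\cM_v=\cM_{0,n_v}(F_v,\beta_v)$, where $n_v$ counts the markings and edges at $v$, and put $\cM_v=F_v$ if $v$ is unstable. Let $\cM_\Gamma$ be the fiber product of the $\cM_v$ and of one copy of $E$ for each edge, formed with $j$, $\pi$ and the evaluation maps. Its virtual class is the Gysin pull-back of the product class by the diagonals, and
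\begin{equation}\label{cont}
\Cont_\Gamma=c_\Gamma\int_{[\cM_\Gamma]^\vir}\prod_i\ev_i^*\hg_i\cdot\prod_\epsilon\xi_\epsilon\cdot\prod_v\Theta_v.
\end{equation}
Here $c_\Gamma\in\QQ$, and $\xi_\epsilon$ is an algebraic class on the copy of $E$ attached to $\epsilon$. They do not depend on the $\gamma_i$, and we will not need their values. For a stable vertex,
$$\Theta_v=\frac{1}{e(R\rho_*f^*N_{F_v/W})}\prod_{\epsilon\ni v}\frac{1}{w_\epsilon-\psi_\epsilon},\qquad w_\epsilon=\pm\frac{1-j^*E}{k_\epsilon},$$
where $e$ is the equivariant Euler class, and the sign is $+$ for $F_v=\tY$ and $-$ for $F_v=Z$. For an unstable vertex, $\Theta_v$ is $e(N_{F_v/W})^{-1}$ times $w_\epsilon$, $1$ or $(w_\epsilon+w_{\epsilon'})^{-1}$, according as $v$ carries one edge, one edge and one marking, or two edges.

By \eqref{sum}, it suffices to show that each $\Cont_\Gamma$ equals $(A\gamma_1,\gamma_2)$ for some $A\in G_{d-1}$.

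\smallskip
\noindent\textit{Step 3: trees having a vertex $v$ of degree $d$ with $F_v=\tY$.}
We claim that $\Cont_\Gamma=0$. Removing $v$ cuts $\Gamma$ into branches, one for each edge at $v$, and there is at least one. Each branch has degree zero, so its curve is mapped to a single fiber of $q$. A line in such a fiber has class $\ell$. Hence $\beta_v=\beta-k\ell$ with $k\geq1$.

Consider a branch with first edge $\epsilon$ and set of markings $I$. On $P$ we have
$$\hg_i=q^*\iota^*\gamma'_i+[P]\cdot q^*\gamma''_i,\qquad|\gamma'_i|=|\gamma_i|,\quad|\gamma''_i|=|\gamma_i|-1.$$
For $i\in I$, the map $q\circ\ev_i$ factors through the copy of $E$ attached to $\epsilon$. By the projection formula, integration over the branch produces a class on this copy of $E$ whose components have complex degree at least $\sum_{i\in I}(|\gamma_i|-1)$. This class, multiplied by powers of $j^*E$ coming from $\Theta_v$, is inserted at $v$ through $j_*$, which raises the complex degree by one.

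Therefore the sum of $|\cdot|-1$ over the $n_v$ classes inserted at $v$ is at least
$$\sum_{i=1}^n(|\gamma_i|-1)=1+c_1(\tY)\cdot\beta>1+c_1(\tY)\cdot\beta_v.$$
The integrand thus exceeds the virtual dimension of $\cM_v$, which proves the claim.

\smallskip
\noindent\textit{Step 4: all other trees.}
In \eqref{cont}, expand the denominators and replace the diagonals by their K\"unneth decompositions. Odd classes do not contribute, because $\Gamma$ is a tree and all insertions are even. We find that $\Cont_\Gamma$ is a linear combination of forms glued along $\Gamma$ from the following pieces, and evaluated on the restrictions of the $\hg_i$:
\begin{itemize}
\item at a stable vertex, a tautological form of class $\beta_v$ on $H(F_v)$,
\item at an unstable vertex, a form $\int_{F_v}\xi\,\delta_1\dotsm\delta_{n_v}$,
\item at an edge, a form $(\gamma,\delta)\mapsto\int_E\xi\cdot j^*\gamma\cdot\pi^*\delta$ on $H(\tY)\times H(Z)$.
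\end{itemize}
In each case $\xi$ denotes a Hodge class.

We view every slot in $H(Z)$ as a slot in $H(\tY)$ through $\gamma\mapsto\gamma''$. Gluing over $Z$ then agrees with gluing over $\tY$ up to sign. The class $\hg_{i|Z}$ equals $\gamma_i''$ for $i=1,2$, and is a Hodge class for $i\geq3$. By Lemma \ref{glue}, it remains to check that each piece is a $G_{d-1}$-form.

A vertex on $\tY$ has degree less than $d$, so Lemmas \ref{glue} and \ref{taut} apply to it. For a vertex on $Z$, the same lemmas and Example \ref{surf} show that the bilinear forms induced on $T(\tY)$ are multiples of $(x'',y'')=-(px,y)$. This also holds for an edge, because
$$j^*x\cdot\pi^*y''=j^*E\cdot\pi^*(x''y'')=(x'',y'')\,j^*E\cdot\pi^*[\pt]$$
for $x,y\in T(\tY)$. As $p\in G_0\subset G_{d-1}$, the proof is complete.
\end{proof}

\subsection{Associativity}
\begin{pro}\label{ass}
Let $\beta$ be a curve class on $\tY$ of degree $d>0$, with $m:=E\cdot\beta>0$. Then the operators of class $\beta$ lie in the algebra $B$ generated by $G_{d-1}$ and the operators of class $\beta+\ell$.
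\end{pro}

\begin{proof}
Let $\tau\in H^{\geq4}(\tY)$ be a Hodge class, and set
$$A=\sum_{n\geq0}\frac{1}{n!}A^{\tY}_\beta(\tau^{\otimes n}).$$
The sum is finite by \eqref{dim}. By polarization in $\tau$ and the string and divisor equations, it suffices to prove that $A\in B$.

For a curve class $\alpha$, define the coefficient $\star_\alpha$ of the quantum product at $\tau$ by the finite sum
$$(u\star_\alpha v,w)=\sum_{n\geq0}\frac{1}{n!}\langle u,v,w,\tau^{\otimes n}\rangle^{\tY}_\alpha.$$
If $u$ is a Hodge class, then $u\star_\alpha$ preserves both summands of \eqref{dec}. Its restriction $C_\alpha(u)$ to $T(\tY)$ is a linear combination of operators of class $\alpha$. For Hodge classes $u$ and $v$, associativity in class $\beta+\ell$ reads
$$\sum_{\alpha_1+\alpha_2=\beta+\ell}C_{\alpha_1}(u)\,C_{\alpha_2}(v)=\sum_{\alpha_1+\alpha_2=\beta+\ell}C_{\alpha_1}(u\star_{\alpha_2}v).$$
We have $C_\alpha(\cdot)\in B$ if $\alpha$ has degree less than $d$ or if $\alpha=\beta+\ell$. Moreover $\star_{k\ell}=0$ for $k\geq2$. Discarding the corresponding terms leaves
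\begin{equation}\label{wdvv}
C_\beta(u)\,C_\ell(v)+C_\ell(u)\,C_\beta(v)-C_\beta(u\star_\ell v)\in B.
\end{equation}

By Lemma \ref{vert}, we have $u\star_\ell v=j_*\pi^*\big(u''v''\exp(-\tau'')\big)$ for all $u,v\in H(\tY)$. We choose
$$v=j_*\pi^*\exp(\tau''),$$
so that $u\star_\ell v=j_*\pi^*u''$ and $C_\ell(v)=p$. If $u$ is a divisor, then $C_\beta(u)=(u\cdot\beta)A$. We apply \eqref{wdvv} to two divisors.
\begin{itemize}
\item For $u=\pr^*\omega$ we have $u''=0$, and we get $d\,Ap\in B$. Since $B$ is stable under taking adjoints, both $Ap$ and $pA$ lie in $B$.
\item For $u=E$ we have $u''=1$, so $u\star_\ell v=E$ and $C_\ell(u)=p$. We get $mAp+p\,C_\beta(v)-mA\in B$. Multiplying on the left by $1-p\in B$ gives $(1-p)A(1-p)\in B$.
\end{itemize}
Hence $A=Ap+pA(1-p)+(1-p)A(1-p)$ belongs to $B$.
\end{proof}

\subsection{Blow-up formula}
\begin{thm}\label{Bl}
Under the decomposition \eqref{split}, we have
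$$G(\tY)=G(Y)\times\QQ\cdot\id_{T(Z)}.$$
\end{thm}

\begin{proof}
We have $p\in G(\tY)$ by Lemma \ref{vert}. Every curve class on $Y$ is of the form $\pr_*\beta$ with $E\cdot\beta=0$, so Proposition \ref{loc} gives the inclusion $\supset$.

Conversely, we show by induction on $d$ that the right-hand side contains $G_d$. For $d=0$, this is Lemma \ref{vert}. Let $\beta$ have degree $d>0$. If $E\cdot\beta\leq0$, the right-hand side contains the operators of class $\beta$ by Proposition \ref{loc}. Since $E\cdot(\beta+\ell)=E\cdot\beta-1$, the other classes of degree $d$ follow from Proposition \ref{ass}, by induction on $E\cdot\beta$.
\end{proof}

\subsection{Weak factorization}
\begin{pro}\label{weak}
Two birational fourfolds are connected by a sequence of blow-ups and blow-downs whose centers are smooth surfaces.
\end{pro}

\begin{proof}
By \cite[Theorem 0.1.1]{AKMW}, they are connected by blow-ups and blow-downs of smooth projective fourfolds along smooth connected centers. Let $C\subset V$ be a center which is a point or a curve. Two general hypersurfaces of large degree containing $C$ meet in a smooth connected surface $S$. Indeed, Bertini's theorem applies away from $C$. Along $C$, two general sections of the twisted conormal bundle are everywhere independent, since this bundle is globally generated of rank at least $3$.

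Let $\widetilde{S}\subset\Bl_CV$ be the strict transform of $S$, and let $C_1\subset\Bl_SV$ be the preimage of $C$, which is a $\PP^1$-bundle over $C$. We have the classical identity
$$\Bl_{\widetilde{S}}\,\Bl_CV\simeq\Bl_{C_1}\Bl_SV,$$
as both sides are the blow-up of the product of the ideals of $C$ and $S$. So we can replace the center $C$ by the three centers $S$, $C_1$ and $\widetilde{S}$. Since $\dim C_1=\dim C+1$, this removes first the points and then the curves.
\end{proof}

\begin{cor}\label{rat}
For every rational fourfold $Y$, there are surfaces $S_1,\dotsc,S_r$, with $r\geq0$, and an isomorphism of Hodge structures
$$T(Y)\simeq T(S_1)(-1)\oplus\dotsb\oplus T(S_r)(-1).$$
\end{cor}

\begin{proof}
We prove the stronger statement that $T(Y)=\bigoplus_kT_k$, with $T_k\simeq T(S_k)(-1)$ non-zero and $G(Y)=\prod_k\QQ\cdot\id_{T_k}$. It holds for $\PP^4$, since $T(\PP^4)=0$. By Proposition \ref{weak}, it is enough to show that it holds for $Y$ if and only if it holds for the blow-up $\tY$ along a surface $Z$.

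Theorem \ref{Bl} gives the passage from $Y$ to $\tY$, and also the converse if $T(Z)=0$. Assume that the statement holds for $\tY$ and that $T(Z)\neq0$. By Theorem \ref{Bl}, the projector $p$ is a minimal idempotent of $G(\tY)=\prod_k\QQ\cdot\id_{T_k}$. It is therefore the projector onto one of the $T_k$. Then $T(Y)=\ker p$ is the sum of the others, and $G(Y)$ is the product of the corresponding factors.
\end{proof}

\section{Application to cubic fourfolds}
\subsection{Surfaces of geometric genus one}
\begin{pro}\label{K3}
For every surface $S$ with $h^{2,0}(S)=1$, there is a projective K3 surface $\Sigma$ with $T(S)\simeq T(\Sigma)$ as Hodge structures.
\end{pro}

\begin{proof}
Blowing up a point does not change $T(S)$. The minimal model of $S$ has nef canonical class $K$, and for this model Noether's formula gives
$$b_2=22-8h^{1,0}-K^2\leq22.$$
After blowing up points on it, we may thus assume that $b_2(S)=22$. The lattice $L=H^2(S,\ZZ)/\mathrm{torsion}$ is then unimodular of signature $(3,19)$, as is the K3 lattice $\Lambda$. The lattices $L\oplus\langle-1\rangle$ and $\Lambda\oplus\langle-1\rangle$ are odd, unimodular and indefinite of the same signature, hence isometric. Witt cancellation yields an isometry $H^2(S,\QQ)\simeq\Lambda\otimes\QQ$, see \cite[Chapters IV and V]{Serre}.

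This isometry sends $H^{2,0}(S)$ to a line $\CC\sigma\subset\Lambda\otimes\CC$ with $(\sigma,\sigma)=0$ and $(\sigma,\bar\sigma)>0$. Every such line is the period of a marked complex K3 surface $\Sigma$ \cite[Chapter 7, Theorem 4.1]{Huybrechts}. We obtain a Hodge isometry $H^2(S,\QQ)\simeq H^2(\Sigma,\QQ)$. A multiple of an ample class of $S$ gives a line bundle of positive square on $\Sigma$, so $\Sigma$ is projective \cite[Theorem IV.6.2]{BHPV}.
\end{proof}

\subsection{Cubic fourfolds}
A smooth cubic fourfold has $h^{3,1}=1$, and its primitive cohomology has dimension $22$.

\begin{thm}\label{main}
Let $X$ be a smooth complex cubic fourfold which is rational. Then there is a projective K3 surface $\Sigma$ such that, as rational Hodge structures,
$$H^4(X,\QQ)_{\mathrm{primitive}}\simeq H^2(\Sigma,\QQ)(-1).$$
\end{thm}

\begin{proof}
The surfaces given by Corollary \ref{rat} satisfy $\sum_kh^{2,0}(S_k)=h^{3,1}(X)=1$. A surface with $h^{2,0}=0$ has no transcendental part, so $T(X)\simeq T(S)(-1)$ for a single surface $S$ with $h^{2,0}(S)=1$. By Proposition \ref{K3}, we get $T(X)\simeq T(\Sigma)(-1)$ for a projective K3 surface $\Sigma$.

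Now $H^4(X,\QQ)_{\mathrm{primitive}}$ is the direct sum of $T(X)$ and of copies of $\QQ(-2)$, while $H^2(\Sigma,\QQ)(-1)$ is the direct sum of $T(\Sigma)(-1)$ and of copies of $\QQ(-2)$. Both have dimension $22$, so they are isomorphic.
\end{proof}

\end{document}
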